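\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Rational Growth by Counting Fixed Points]{Rational Growth in Virtually Abelian Groups\\ by Counting Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Evetts' theorem that the relative, coset and conjugacy growth series of a finitely generated virtually abelian group are rational for every finite weighted generating set. The only results we quote are Dickson's lemma and Burnside's orbit-counting lemma. The same argument covers twisted conjugacy classes and double cosets.
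\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Whether a group has rational growth series can depend on the generating set \cite{Stoll}. For virtually abelian groups it does not: Benson \cite{Benson} showed that the series is rational for all finite generating sets and all positive integer weights. Evetts \cite{Evetts} extended this to the series that count the elements of a subgroup, the cosets of a subgroup, and the conjugacy classes. The purpose of this paper is to prove Evetts' three theorems from first principles.

Suppose that a finite set $S$ generates a group $G$ as a monoid, and that each $s\in S$ carries a positive integer weight. The weight of a word is the sum of the weights of its letters. The weight $\omega(g)$ of $g\in G$ is the least weight of a word representing $g$, and the weight $\omega(U)$ of a non-empty subset $U\subseteq G$ is the least weight of an element of $U$. A family $\cU$ of disjoint non-empty subsets of $G$ then has a \emph{weighted growth series}
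\[
\cS_\cU(z)=\sum_{n=0}^\infty\#\{U\in\cU\mid\omega(U)=n\}\,z^n.
\]
We call a series \emph{rational} if it is a quotient of two integer polynomials. Note that the coefficient of $z^n$ in $\cS_\cU(z)/(1-z)$ counts the members of $\cU$ of weight at most $n$.

In the following statements $G$ is a finitely generated virtually abelian group, and $S$ and its weights are arbitrary. Taking $\cU$ to consist of the singletons of a subgroup gives the \emph{relative growth series}, the subject of Section \ref{sec:relative}.

\begin{theoremalpha}[See Theorem \ref{thm:relative}]\label{thm:A}
Every subgroup $H\leq G$ has rational weighted growth series relative to $G$.
\end{theoremalpha}

Taking $\cU$ to be a set of right cosets, or the set of conjugacy classes, gives the \emph{coset growth series} and the \emph{conjugacy growth series}. We treat these together in Section \ref{sec:orbits}.

\begin{theoremalpha}[See Corollary \ref{cor:main}]\label{thm:B}
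For every subgroup $H\leq G$, the weighted growth series of $H\backslash G$ is rational.
\end{theoremalpha}

\begin{theoremalpha}[See Corollary \ref{cor:main}]\label{thm:C}
The weighted conjugacy growth series of $G$ is rational.
\end{theoremalpha}

The proofs in \cite{Evetts} select one word of minimal weight for each object to be counted, and show that the selected words are parametrised by polyhedral sets. Ciobanu and Evetts \cite{CE} build on this construction to obtain rational sets of representatives. Evetts and Lathouwers \cite{EL} extend it to twisted conjugacy classes, for which they also show that the series is $\N$-rational and computable. We do not pursue these refinements. One can instead describe the selection by a formula of Presburger arithmetic and quote \cite{GS,Woods}, but this is the theory of polyhedral sets in another form (see \cite{CE}). Either way, one needs a class of sets that is closed under both projection and complement, together with a rationality theorem for that class.

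A different proof of Benson's theorem, valid for all periodic graphs, is due to Nakamura, Sakamoto, Mase and Nakagawa \cite{NSMN}. They stack all the balls into one graded set, cover it by finitely generated modules over commutative monoids, and apply inclusion--exclusion, a finite generation theorem for intersections, and the Hilbert--Serre theorem. Nakamura \cite{Nakamura} streamlined this argument and applied it to relative growth; Theorem \ref{thm:A} follows readily from his results. These are the works closest to ours. The graded set, its decomposition (Proposition \ref{prop:cover}) and the use of inclusion--exclusion all come from \cite{NSMN}. We prove the decomposition by deleting loops from words, as in Parikh's theorem \cite{Parikh}. We replace the two algebraic theorems by one short induction (Proposition \ref{prop:count}), modelled on the usual proof of the Hilbert--Serre theorem \cite[Theorem 11.1]{AM}.

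Our main simplification, which we have not seen used for these series, is to count cosets and conjugacy classes without choosing representatives. Both are orbits of a subgroup of $G\times G$ acting on $G$. Dividing by an abelian normal subgroup of finite index in the acting group leaves a finite group acting on a finite union of abelian groups. By Burnside's lemma it is enough to count fixed points, and in each of these abelian groups the fixed points of an element, if there are any, form a coset of a subgroup. So Theorems \ref{thm:B} and \ref{thm:C} reduce to the same count as Theorem \ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We let $\N=\{0,1,2,\ldots\}$. Fix $G$ and $S$ as above, and an abelian normal subgroup $A\lhd G$ of finite index $d$. Put
\[
E=G\times\Z,\qquad B=A\times\Z,
\]
so that $B$ is an abelian normal subgroup of index $d$ in $E$. We identify $G$ with $G\times\{0\}$, and call the projection $h\colon E\to\Z$ the \emph{height}. The balls of $G$ are the level sets of
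\[
\Gamma=\{(g,n)\in E\mid\omega(g)\leq n\}.
\]
This is the submonoid of $E$ generated by the finite set $\Sigma$ consisting of $(1_G,1)$ and the pairs $(s,\text{weight of }s)$ for $s\in S$. All elements of $\Sigma$ have positive height.

\begin{definition}
Let $\Lambda$ be an abelian group with a homomorphism $h\colon\Lambda\to\Z$, again called the height. A \emph{cone} in $\Lambda$ is a translate $My$, where $h(y)\geq0$ and $M$ is a submonoid generated by finitely many elements of positive height. A \emph{cone} in $E$ is a set $My$, where $y\in E$, $h(y)\geq 0$, and $M$ is such a submonoid of $B$.
\end{definition}

A cone in $E$ lies in a single coset $Bt$ with $t\in G$, and right multiplication by $t^{-1}$ takes it to a cone in $B$. A cone has finitely many elements of each height, and none of negative height. So any subset $X$ of a finite union of cones has a well-defined series
\[
f_X(z)=\sum_{x\in X}z^{h(x)}.
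\]

We will quote two standard facts.

\begin{lemma}[Dickson \cite{Dickson}]\label{lem:Dickson}
For any infinite sequence $u_1,u_2,\ldots$ in $\N^m$ there are $i<j$ with $u_j-u_i\in\N^m$.
\end{lemma}

\begin{lemma}[Burnside's lemma]\label{lem:Burnside}
If a finite group $Q$ acts on a finite set $X$, then the number of orbits is $\frac1{|Q|}\sum_{q\in Q}\#\{x\in X\mid qx=x\}$.
\end{lemma}

\subsection{Reduction to finitely many cones}

\begin{proposition}\label{prop:cover}
The set $\Gamma$ is a finite union of cones.
\end{proposition}

\begin{proof}
For a word $w$ over $\Sigma$, write $|w|$ for its length and $\overline w\in E$ for its value. Say that $w$ \emph{visits} the cosets $B\overline p$, where $p$ runs over the prefixes of $w$, including the empty word and $w$ itself. A \emph{loop} is a word $c$ with $1\leq|c|\leq d$ and $\overline c\in B$. Let $M_w\subseteq B$ be the monoid generated by the elements $\overline p\,\overline c\,\overline p^{-1}$, where $p$ is a prefix of $w$ and $c$ is any loop. Then $M_w\overline w$ is a cone. Since $B$ is abelian, $M_w$ depends only on the set of cosets that $w$ visits. We claim that
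\[
\Gamma=\bigcup_{|w|<d^2}M_w\overline w.
\]

Let $w=s_1\cdots s_\ell$, and put $p_i=s_1\cdots s_i\in E$ for $0\leq i\leq\ell$. Collecting generators according to their prefix, we can write any element of $M_w$ as $\prod_{i=0}^\ell p_ic_ip_i^{-1}$ with $c_i\in\Gamma\cap B$. Its product with $\overline w$ telescopes to $c_0s_1c_1\cdots s_\ell c_\ell\in\Gamma$. Thus $M_w\overline w\subseteq\Gamma$.

Conversely, each element of $\Gamma$ is some $\overline w\in M_w\overline w$. It is therefore enough to show that if $|w|\geq d^2$, then $M_w\overline w\subseteq M_u\overline u$ for a shorter word $u$. At most $d-1$ letters of $w$ lead to a coset that has not been visited before. So among $d$ disjoint blocks of $d$ consecutive letters, some block contains no such letter. Of the $d+1$ prefixes ending just before or inside this block, two lie in the same coset. Hence $w=pcp'$ for a loop $c$ inside the block. Let $u=pp'$. Deleting $c$ does not change the cosets of the later prefixes, and no coset is first visited during $c$, so $u$ and $w$ visit the same cosets. Therefore $M_w=M_u$, and $\overline w=(\overline p\,\overline c\,\overline p^{-1})\overline u\in M_u\overline u$, as required.
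\end{proof}

\subsection{Growth of cones}

\begin{proposition}\label{prop:count}
Let $\Lambda$ be an abelian group with a height, let $U$ be a finite union of cones in $\Lambda$, and let $F$ be a coset of a subgroup $F_0\leq\Lambda$. Then $f_{U\cap F}$ is rational.
\end{proposition}

\begin{proof}
We write $\Lambda$ additively. By inclusion--exclusion it suffices to treat a set
\[
P=F\cap(y_1+M_1)\cap\cdots\cap(y_r+M_r),
\]
where $r\geq1$ and each $y_k+M_k$ is a cone. Let $L=F_0\cap M_1\cap\cdots\cap M_r$. Then $L+P\subseteq P$, and the non-zero elements of $L$ have positive height. Moreover,
\begin{equation}\label{eq:wqo}
\text{any infinite sequence $x_1,x_2,\ldots$ in $P$ has $x_j-x_i\in L$ for some $i<j$.}
\end{equation}
Indeed, for each $k$ write $x_i-y_k$ as an $\N$-linear combination of a fixed finite generating set of $M_k$. Join the $r$ lists of coefficients into one vector $u_i$, and apply Lemma \ref{lem:Dickson}. This gives $i<j$ with $x_j-x_i\in M_k$ for all $k$, and $x_j-x_i\in F_0$ holds automatically.

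Call a subset $I\subseteq P$ an \emph{ideal} if $L+I\subseteq I$. There is no infinite chain of ideals $I_1\subsetneq I_2\subsetneq\cdots$, since elements $x_i\in I_{i+1}\setminus I_i$ would violate \eqref{eq:wqo}. We show that $f_{P\setminus I}$ is rational for every ideal $I$; the case $I=\emptyset$ is the result.

Suppose not, and let $I$ be a maximal counterexample. Then $P\setminus I$ is infinite, so by \eqref{eq:wqo} it contains elements $x$ and $x+v$ with $0\neq v\in L$. The sets
\[
I'=I\cup(v+P),\qquad I''=\{y\in P\mid v+y\in I\}
\]
are ideals containing $I$. Since $x+v\in I'\setminus I$, the series $f_{P\setminus I'}$ is rational. Splitting $P\setminus I$ into its parts outside and inside $v+P$ gives
\[
f_{P\setminus I}=f_{P\setminus I'}+z^{h(v)}f_{P\setminus I''}.
\]
If $I''\neq I$, then both terms on the right are rational. If $I''=I$, then $f_{P\setminus I}=f_{P\setminus I'}/(1-z^{h(v)})$, where $h(v)>0$. In both cases $f_{P\setminus I}$ is rational, a contradiction.
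\end{proof}

\section{Relative growth series}\label{sec:relative}

\begin{theorem}\label{thm:relative}
For any subgroup $H\leq G$, the series $\sum_{g\in H}z^{\omega(g)}$ is rational.
\end{theorem}

\begin{proof}
The series equals $(1-z)f_{\Gamma\cap(H\times\Z)}$. The group $H\times\Z$ is a disjoint union of finitely many cosets $Ft$, where $F=(H\cap A)\times\Z\leq B$ and $t\in H$. By Proposition \ref{prop:cover}, $U_t=\Gamma t^{-1}\cap B$ is a finite union of cones in $B$. Since $\Gamma\cap Ft=(U_t\cap F)t$ and $h(t)=0$, each $f_{\Gamma\cap Ft}$ is rational by Proposition \ref{prop:count}.
\end{proof}

\section{Coset and conjugacy growth series}\label{sec:orbits}

Theorems \ref{thm:B} and \ref{thm:C} are special cases of the following.

\begin{theorem}\label{thm:orbits}
Let $K$ be any subgroup of $G\times G$, acting on $G$ by $(a,b)\cdot g=agb^{-1}$. Then the set of $K$-orbits has rational weighted growth series.
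\end{theorem}

The same formula defines a height-preserving action of $K$ on $E$, and
\begin{equation}\label{eq:affine}
(a,b)\cdot(xy)=(axa^{-1})(ayb^{-1})\qquad(x\in B,\ y\in E).
\end{equation}
The subgroup $K_0=K\cap(A\times A)$ is normal of finite index in $K$, so the finite group $Q=K/K_0$ acts on the set $\Omega$ of $K_0$-orbits in $E$.

We first describe $\Omega$; for conjugacy and twisted conjugacy this description is in \cite[Section 5]{Evetts} and \cite[Section 4]{EL}. Let $T$ be a transversal for $A$ in $G$. For $t\in T$, the map $(a,b)\mapsto a(tb^{-1}t^{-1})$ is a homomorphism $K_0\to A$, because $A$ is abelian and normal. Let $D_t$ be its image. For $(a,b)\in K_0$ and $x\in B$ we have $(a,b)\cdot(xt)=(atb^{-1}t^{-1})xt$. So $K_0$ preserves $Bt$, and its orbits there are the sets $D_txt$ with $x\in B$. Identifying the orbit $D_txt$ with the coset $D_tx$, we obtain
\[
\Omega=\bigsqcup_{t\in T}\Lambda_t,\qquad\Lambda_t=B/D_t.
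\]
Since $D_t\leq A$, the height descends to the abelian group $\Lambda_t$, and the identification preserves heights.

Let $X\subseteq\Omega$ be the set of $K_0$-orbits contained in $K\cdot\Gamma$. For $q\in Q$, let $\Fix(q)\subseteq\Omega$ be the set of fixed points of $q$.

\begin{lemma}\label{lem:pieces}
Let $t\in T$ and $q\in Q$.
\begin{enumerate}
\item The set $X\cap\Lambda_t$ is a finite union of cones in $\Lambda_t$.
\item The set $\Fix(q)\cap\Lambda_t$ is empty or a coset of a subgroup of $\Lambda_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $R$ be a transversal for $K_0$ in $K$, so that $X$ is the image of $R\cdot\Gamma$ in $\Omega$. By \eqref{eq:affine}, $(a,b)\in K$ takes a cone $My$ to the cone $(aMa^{-1})(ayb^{-1})$. So $R\cdot\Gamma$ is a finite union of cones, by Proposition \ref{prop:cover}. Those that lie in $Bt$ map to cones in $\Lambda_t$, and the others contribute nothing to $\Lambda_t$.

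(2) Let $(a,b)\in K$ represent $q$, and put $g=atb^{-1}t^{-1}$. By \eqref{eq:affine}, $q$ fixes the orbit $D_txt$ if and only if $(axa^{-1})gt\in D_txt$. As $D_tx=xD_t$, this says that
\[
x^{-1}axa^{-1}\in D_tg^{-1}.
\]
The left side is an endomorphism $\theta$ of the abelian group $B$, evaluated at $x$. So the solutions $x\in B$, if there are any, form a coset of $\theta^{-1}(D_t)$, and their image in $\Lambda_t$ is a coset of a subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
Let $\cU$ be the set of $K$-orbits in $G$. The $K$-orbits in $E$ of height $n$ are the sets $U\times\{n\}$ with $U\in\cU$, and such a set meets $\Gamma$ exactly when $\omega(U)\leq n$. Hence the members of $\cU$ of weight at most $n$ correspond bijectively to the $Q$-orbits on the finite set $\{x\in X\mid h(x)=n\}$. Applying Lemma \ref{lem:Burnside} for each $n$ gives
\[
\frac{\cS_\cU(z)}{1-z}=\frac1{|Q|}\sum_{q\in Q}\sum_{t\in T}f_{X\cap\Lambda_t\cap\Fix(q)}(z).
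\]
Every term on the right is rational, by Lemma \ref{lem:pieces} and Proposition \ref{prop:count}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $H,H'\leq G$, and let $\varphi$ be an endomorphism of $G$. Each of the following families has rational weighted growth series: the right cosets of $H$, the conjugacy classes of $G$, the double cosets $HgH'$, and the twisted conjugacy classes $\{ag\varphi(a)^{-1}\mid a\in G\}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:orbits} with $K$ equal to $H\times\{1\}$, $\{(a,a)\mid a\in G\}$, $H\times H'$, and $\{(a,\varphi(a))\mid a\in G\}$ respectively.
\end{proof}

\end{document}
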